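# A canonical-model proof for the focus calculus of the two-way alternation-free μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rooduijn and Venema proved that their calculus $\mathsf{Focus}^2_\infty$ is sound for all sequents and proves every sequent whose formula part is valid. We give a short proof of this theorem for the same calculus and the same semantics. The countermodel is a canonical model in which each formula at each state carries a natural number, and trace atoms are read as inequalities between these numbers. An explicit formula extends the numbering across one modal step. This replaces the analysis of plays that wander up and down a tree. The proof needs no proof-search game and produces regular proofs directly.

## 1. Introduction

### Known results

Rooduijn and Venema [RV] introduced the non-well-founded calculus $\mathsf{Focus}^2_\infty$ for the alternation-free μ-calculus with converse modalities. It combines the focus annotations of Marti and Venema [MV], analytic cut, and *trace atoms*, which are inspired by Vardi's treatment of two-way automata [V]. Their main result is the following. All terms are defined in Section 2.

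**Theorem** [RV]. *Let $\Gamma$ be a sequent, possibly containing trace atoms, and let $\Gamma^-$ be its set of formulas.*

1. *If $\Gamma$ has a proof, then $\Gamma$ is valid.*
2. *If $\Gamma^-$ is valid, then $\Gamma$ has a proof, indeed a regular one.*

The proof in [RV] is the simplest earlier proof I know. Its completeness half has three main parts.

* Positional determinacy of a proof-search game gives a strategy for Refuter. Paths in this strategy form a forest-shaped model.
* A loop lemma, proved by nested induction, shows that trace atoms record the detours of plays in this forest.
* Infinite plays are split into those that visit some state infinitely often and those that do not. From the latter one extracts a branch of the strategy and follows the focus along it.

Kloibhofer and Venema [KV] extended trace atoms, with the same decomposition into upward steps and detours, to the full two-way μ-calculus. Afshari, Enqvist, Leigh, Marti and Venema [AELMV] treat that logic using ordinal annotations. Both papers concern other calculi. Tanabe et al. [TTYTH] had earlier given a tableau decision procedure for the alternation-free two-way logic.

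### What is new

The contribution is a completeness proof that avoids all three parts above. A direct gluing argument (Lemma 2) supplies enough saturated sequents. We assign their formulas weights that at least halve along forward modal steps (Lemma 3). A state of the model is such a sequent together with a monotone correction to its weights.

The key step is Lemma 4, which writes down the correction for a successor state. It handles the interaction of converse modalities and fixpoints by comparing just two states, and it comes down to $\frac12+\frac12\le1$. The truth lemma then follows because $\mathbb N$ is well-founded.

The remaining techniques are familiar. Ranking positions to control fixpoints goes back to the signatures of Streett and Emerson [SE], and our soundness proof is the usual descent on such ranks. Lemma 2 is an attractor argument in the spirit of the elimination procedures of Pratt [P] and Emerson and Halpern [EH]. Saturation by cumulative rule applications is as in [RV]. Rooduijn and Zenger [RZ] used a canonical model for a cyclic calculus for common knowledge.

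We assume only the standard game semantics of the μ-calculus. No lemma about the calculus is taken from [RV], and formulas need not be guarded.

## 2. The logic and the calculus

The definitions are those of [RV], in slightly compressed notation.

### Formulas and models

Actions come with an involution $a\mapsto\breve a$, where $\breve a\ne a$. Formulas are given by
$$\varphi::=p\mid\bar p\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle\varphi\mid[a]\varphi\mid\mu x\,\varphi\mid\nu x\,\varphi .$$
Bound variables occur only positively, and no variable is both free and bound in a formula. The *unfolding* of a fixpoint formula $\theta=\eta x\,\varphi$ is $u(\theta)=\varphi[\theta/x]$. The negation $\bar\varphi$ is the usual De Morgan dual. In particular, $\overline{\langle a\rangle\chi}=[a]\bar\chi$.

A formula is *alternation-free* if, for each subformula $\eta x\,\varphi$, no free occurrence of $x$ in $\varphi$ lies under a fixpoint operator of the opposite kind in $\varphi$. Fix a finite set $\Sigma$ of alternation-free formulas that is closed under negation, unfolding, and taking immediate subformulas of Boolean and modal formulas. All formulas in sequents and game positions belong to $\Sigma$.

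A *model* is a Kripke model $(S,(R_a)_a,V)$ in which $R_{\breve a}$ is the converse of $R_a$. Its *evaluation game* has positions $(\varphi,s)\in\Sigma\times S$.

* Player $\exists$ chooses a disjunct at a disjunction, and player $\forall$ chooses a conjunct at a conjunction.
* From $(\langle a\rangle\psi,s)$ player $\exists$, and from $([a]\psi,s)$ player $\forall$, moves to some $(\psi,t)$ with $sR_at$. A player who cannot do so loses.
* A fixpoint formula is replaced by its unfolding.
* At a literal the play ends, and $\forall$ wins iff the literal is false.

We use two standard facts (see [Ve]).

* Every infinite play has a unique fixpoint formula that occurs infinitely often and is a subformula of all but finitely many formulas of the play. By definition, $\forall$ wins iff this *deciding* formula is a μ-formula.
* Player $\forall$ has a winning strategy from $(\varphi,s)$ iff $\varphi$ is false at $s$ in the usual fixpoint semantics. We then call the position *false*. Exactly one of $(\varphi,s)$ and $(\bar\varphi,s)$ is false.

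Alternation-freeness enters only through the following well-known observation.

**Lemma 1.** *Player $\forall$ wins an infinite play iff μ-formulas occur in it infinitely often.*

*Proof.* One direction is immediate. For the other, suppose the deciding formula $\theta$ is a ν-formula. Take an occurrence of $\theta$ after which every formula contains $\theta$. A move from a formula that is not a μ-formula creates no new μ-subformula; for a ν-unfolding this holds by alternation-freeness. So the first μ-formula after this occurrence, if there were one, would be a proper subformula of $\theta$ that contains $\theta$. This is impossible. ∎

### Sequents and validity

A *sequent* is a set of items of three kinds:

* annotated formulas $\varphi^b$, where $b\in\{\circ,\bullet\}$;
* trace atoms $\varphi\leadsto\psi$;
* negated trace atoms $\varphi\not\leadsto\psi$.

There are finitely many sequents. A sequent is *focused* if it contains some $\varphi^\bullet$. We write $\Gamma^-=\{\varphi:\varphi^b\in\Gamma\text{ for some }b\}$. The sequents $\Gamma^\circ$ and $\Gamma^\bullet$ result from changing all annotations in $\Gamma$ to $\circ$ and to $\bullet$, respectively.

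Fix a model and a positional strategy $f$ for $\forall$ that is *optimal*, meaning that it wins from every false position. For positions $P,Q$, write $P\to Q$ if the move from $P$ to $Q$ is legal and consistent with $f$, and the formula of $P$ is not a μ-formula. Let $\to^*$ be the reflexive transitive closure of $\to$. At a state $s$:

* $\varphi^b$ holds iff $(\varphi,s)$ is not false;
* $\varphi\leadsto\psi$ holds iff $(\varphi,s)\to^*(\psi,s)$;
* $\varphi\not\leadsto\psi$ holds iff $\varphi\leadsto\psi$ does not.

A sequent *fails* at $s$ if none of its items holds there. It is *valid* if it fails at no state, for any model and any optimal positional $f$. Annotations are irrelevant here, so the definition also applies to $\Gamma^-$.

### Rules

| Rule | Conclusion | Premisses |
|---|---|---|
| $\mathsf{Ax1}$ | $\varphi^b,\bar\varphi^c,\Gamma$ | none |
| $\mathsf{Ax2}$ | $\varphi\leadsto\psi,\ \varphi\not\leadsto\psi,\ \Gamma$ | none |
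| $\mathsf{Ax3}$ | $\varphi\leadsto\varphi,\ \Gamma$ | none |
| $\mathsf R_\vee$, for $\theta=\varphi\vee\psi$ | $\theta^b,\Gamma$ | $\theta\not\leadsto\varphi,\ \theta\not\leadsto\psi,\ \varphi^b,\psi^b,\Gamma$ |
| $\mathsf R_\wedge$, for $\theta=\varphi\wedge\psi$ | $\theta^b,\Gamma$ | $\theta\not\leadsto\varphi,\ \varphi^b,\Gamma$ **and** $\theta\not\leadsto\psi,\ \psi^b,\Gamma$ |
| $\mathsf R_\mu$, for $\theta=\mu x\,\varphi$ | $\theta^b,\Gamma$ | $u(\theta)^\circ,\Gamma$ |
| $\mathsf R_\nu$, for $\theta=\nu x\,\varphi$ | $\theta^b,\Gamma$ | $\theta\not\leadsto u(\theta),\ u(\theta)\leadsto\theta,\ u(\theta)^b,\Gamma$ |
| $\mathsf{cut}$ | $\Gamma$ | $\varphi^\circ,\Gamma$ **and** $\bar\varphi^\circ,\Gamma$ |
| $\mathsf{tc}$ | $\Gamma$ | $\varphi\leadsto\psi,\ \Gamma$ **and** $\varphi\not\leadsto\psi,\ \Gamma$ |
| $\mathsf{trans}$ | $\varphi\not\leadsto\psi,\ \psi\not\leadsto\chi,\ \Gamma$ | $\varphi\not\leadsto\psi,\ \psi\not\leadsto\chi,\ \varphi\not\leadsto\chi,\ \Gamma$ |
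| $\mathsf F$ | $\Gamma^\circ$ | $\Gamma^\bullet$ |
| $\mathsf R_{[a]}$, for $\beta=[a]\varphi$ | $\beta^b,\Gamma$ | $\Gamma^\beta$ |

It remains to define $\Gamma^\beta$ for $\beta=[a]\varphi$.

* The *forward pairs* $(\xi,\psi)$ of $\beta$ are $([a]\varphi,\varphi)$ and all $(\langle a\rangle\psi,\psi)$ with $\langle a\rangle\psi\in\Sigma$.
* The *backward pairs* $(\delta,\chi)$ of $\beta$ are all $(\langle\breve a\rangle\chi,\chi)$ with $\langle\breve a\rangle\chi\in\Sigma$.

Put $\sigma(\xi,\Gamma)=\bullet$ if there is $\theta^\bullet\in\Gamma$ with $\theta=\xi$ or $(\theta\not\leadsto\xi)\in\Gamma$. Otherwise put $\sigma(\xi,\Gamma)=\circ$. With $(\xi,\psi)$ ranging over forward pairs and $(\delta,\chi)$ over backward pairs, $\Gamma^\beta$ consists of:

* **(J1)** $\psi^{\sigma(\xi,\Gamma)}$, whenever $\xi\in\Gamma^-\cup\{\beta\}$;
* **(J2)** $([\breve a]\theta)^\circ$, whenever $\theta\in\Gamma^-$ and $[\breve a]\theta\in\Sigma$;
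* **(J3)** $\psi\leadsto\delta$, whenever $(\xi\leadsto\chi)\in\Gamma$;
* **(J4)** $\delta\not\leadsto\psi$, whenever $(\chi\not\leadsto\xi)\in\Gamma$.

Since sequents are sets, the items displayed in a conclusion may also belong to the context $\Gamma$. In particular, for each box formula $\beta\in\Gamma^-$, the modal rule derives $\Gamma$ from $\Gamma^\beta$. We call these sequents $\Gamma^\beta$ the *jumps* of $\Gamma$.

A *proof* is a possibly infinite derivation whose leaves are axioms and in which every infinite branch has infinitely many applications of the modal rule and only finitely many unfocused nodes. It is *regular* if it has finitely many subtrees up to isomorphism.

## 3. Soundness

Fix a model and an optimal positional strategy $f$. Moves consistent with $f$ lead from false positions to false positions. No infinite $\to$-path starts at a false position, since $\forall$ would lose that play. So we can assign ordinals $o(P)$ to the false positions such that $P\to Q$ implies $o(Q)<o(P)$. For a focused sequent $\Gamma$ that fails at $s$, put
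$$m(\Gamma,s)=\max\{o(\theta,s):\theta^\bullet\in\Gamma\}.$$

**Claim.** *If the conclusion $\Gamma$ of a rule fails at $s$, then some premiss $\Delta$ fails at some state $t$. These can be chosen so that, if $\Gamma$ and $\Delta$ are both focused, then $m(\Delta,t)\le m(\Gamma,s)$, with strict inequality for the modal rule.*

*Proof.* Axioms never fail. For the other non-modal rules take $t=s$. The cases $\mathsf{cut}$, $\mathsf{tc}$, $\mathsf{trans}$ and $\mathsf F$ are immediate.

For $\mathsf R_\vee$, $\mathsf R_\mu$ and $\mathsf R_\nu$ take the only premiss, and for $\mathsf R_\wedge$ take the one selected by $f$. Each new formula is reached from $(\theta,s)$ by a move consistent with $f$, so it is false at $s$. For $\mathsf R_\mu$ the new formula is annotated $\circ$. For the other three rules the move is a $\to$-step, so the new negated trace atoms fail and $m$ does not increase. The atom $u(\theta)\leadsto\theta$ in $\mathsf R_\nu$ also fails, since otherwise the false position $(\theta,s)$ would lie on a $\to$-cycle.

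For the modal rule, let $t$ be the state that $f$ chooses at $(\beta,s)$. For all forward and backward pairs we have
$$(\xi,s)\to(\psi,t)\qquad\text{and}\qquad(\delta,t)\to(\chi,s).$$
The formulas in (J1) and (J2) are false at $t$, by the choice of $t$ and because $tR_{\breve a}s$. A $\to$-path from $(\psi,t)$ to $(\delta,t)$ would extend to one from $(\xi,s)$ to $(\chi,s)$, so the items in (J3) fail at $t$. A $\to$-path from $(\chi,s)$ to $(\xi,s)$ extends to one from $(\delta,t)$ to $(\psi,t)$, so the items in (J4) fail at $t$.

Finally, if (J1) annotates $\psi$ with $\bullet$, then $(\theta,s)\to^*(\xi,s)\to(\psi,t)$ for some $\theta^\bullet\in\Gamma$. Hence $m$ strictly decreases. ∎

If the root of a proof failed somewhere, the Claim would give an infinite branch of failing sequents. On a tail of this branch $m$ would be defined, never increase, and decrease infinitely often. This is impossible, which proves part 1 of the Theorem.

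## 4. Completeness

In this section, *provable* means having a **regular** proof.

### 4.1 Types

Each rule other than the axioms, $\mathsf F$ and the modal rule can be applied *cumulatively*, that is, with the whole conclusion as context. Call $\Gamma$ *saturated* if it is not an axiom and every cumulative application with conclusion $\Gamma$ has $\Gamma$ itself among its premisses.

A sequent that is neither an axiom nor saturated can be derived in one step from strictly larger sequents. Hence every sequent $\Pi$ is the root of a finite derivation $E(\Pi)$ whose sequents all contain $\Pi$ and whose leaves are axioms or saturated.

For saturated $\Gamma$, define
$$\psi\preceq_\Gamma\varphi\iff(\varphi\not\leadsto\psi)\in\Gamma .$$
Write $\psi\prec_\Gamma\varphi$ if $\psi\preceq_\Gamma\varphi$ and $\varphi\not\preceq_\Gamma\psi$. The following properties can be read off the rules.

* **(S1)** For each $\varphi\in\Sigma$, exactly one of $\varphi,\bar\varphi$ is in $\Gamma^-$ (by $\mathsf{cut}$ and $\mathsf{Ax1}$).
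* **(S2)** $(\varphi\leadsto\psi)\in\Gamma$ iff $\psi\not\preceq_\Gamma\varphi$ (by $\mathsf{tc}$ and $\mathsf{Ax2}$). Hence $\preceq_\Gamma$ is a preorder on $\Sigma$ (by $\mathsf{Ax3}$ and $\mathsf{trans}$).
* **(S3)** If $\theta\in\Gamma^-$ is a disjunction, then both disjuncts $\psi$ satisfy $\psi\in\Gamma^-$ and $\psi\preceq_\Gamma\theta$. If it is a conjunction, then some conjunct does.
* **(S4)** If $\theta\in\Gamma^-$ is a fixpoint formula, then $u(\theta)\in\Gamma^-$. If it is a ν-formula, then also $u(\theta)\prec_\Gamma\theta$.

Let $T_0=\emptyset$. Let $T_{n+1}$ consist of the unprovable saturated sequents each of whose **focused** jumps is contained in a member of $T_n$. By induction, $T_n\subseteq T_{n+1}$. A *type* is a member $\Gamma$ of some $T_n$, and its *level* $n(\Gamma)$ is the least such $n$.

**Lemma 2.** *Every unprovable sequent is contained in a type.*

*Proof.* Let $Z$ be the set of unprovable sequents contained in no type. Let $\Pi\in Z$, and let $\Gamma$ be an unprovable leaf of $E(\Pi)$. Then $\Gamma$ is saturated, and it is not a type because it contains $\Pi$. Since $\Gamma$ has finitely many jumps and the $T_n$ increase, some focused jump of $\Gamma$ is contained in no type. This jump is unprovable because $\Gamma$ is, so it belongs to $Z$.

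Extend $E(\Pi)$ by such a modal step at each unprovable leaf, and by a regular proof at each provable leaf. For each $\Pi\in Z$ this gives a derivation whose open leaves are focused members of $Z$. Repeatedly plugging these finitely many derivations into one another gives a regular derivation of each $\Pi\in Z$ with no open leaves.

An infinite branch either enters one of the attached proofs, or passes through infinitely many pieces $E(\Pi')$ with a modal step after each. In the second case, every piece after the first has a focused root and is therefore focused throughout. So the derivation is a proof. Every member of $Z$ is thus provable, which means that $Z=\emptyset$. ∎

### 4.2 Weights

For a type $\Gamma$ and $\varphi\in\Sigma$, let $e_\Gamma(\varphi)=0$ if $\varphi\preceq_\Gamma\theta$ for some $\theta^\bullet\in\Gamma$, and let $e_\Gamma(\varphi)=1$ otherwise. By reflexivity, $e_\Gamma(\varphi)=0$ iff $\sigma(\varphi,\Gamma)=\bullet$. Associate with $(\Gamma,\varphi)$ the triple
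$$\bigl(\,e_\Gamma(\varphi),\ \ n(\Gamma),\ \ |\{\psi:\psi\preceq_\Gamma\varphi\}|\,\bigr).$$
Only finitely many triples occur, over all types and formulas. List them in increasing lexicographic order, and define the *weight* $w_\Gamma(\varphi)=2^i$ if the triple of $(\Gamma,\varphi)$ is the $i$-th. A smaller triple thus has at most half the weight.

Each coordinate is monotone for $\preceq_\Gamma$, and the last is strictly monotone for $\prec_\Gamma$. Therefore
$$\psi\preceq_\Gamma\varphi\ \Rightarrow\ w_\Gamma(\psi)\le w_\Gamma(\varphi),\qquad\quad \psi\prec_\Gamma\varphi\ \Rightarrow\ w_\Gamma(\psi)\le\tfrac12 w_\Gamma(\varphi).\tag{W}$$

**Lemma 3.** *Let $\Gamma$ be a type and $\beta=[a]\varphi\in\Gamma^-$. There is a type $\Delta$ such that the following hold for all forward pairs $(\xi,\psi)$ of $\beta$ with $\xi\in\Gamma^-$ and all backward pairs $(\delta,\chi)$ of $\beta$.*

* **(a)** *$\psi\in\Delta^-$ and $w_\Delta(\psi)\le\frac12w_\Gamma(\xi)$.*
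* **(b)** *If $\delta\in\Delta^-$, then $\chi\in\Gamma^-$.*
* **(c)** *If $\delta\preceq_\Delta\psi$, then $\chi\preceq_\Gamma\xi$. If $\delta\prec_\Delta\psi$, then $\chi\prec_\Gamma\xi$.*

*Proof.* The jump $J=\Gamma^\beta$ is unprovable because $\Gamma$ is.

If $J$ is focused, choose a type $\Delta\supseteq J$ with $n(\Delta)<n(\Gamma)$. By (J1), $e_\Gamma(\xi)=0$ implies $\psi^\bullet\in\Delta$. Hence $e_\Delta(\psi)\le e_\Gamma(\xi)$.

If $J$ is not focused, then $J^\bullet$ is unprovable, by rule $\mathsf F$. Choose a type $\Delta\supseteq J^\bullet$ by Lemma 2. Now (J1) gives $e_\Gamma(\xi)=1$ and $e_\Delta(\psi)=0$.

In both cases $\psi\in\Delta^-$, and the triple of $(\Delta,\psi)$ is smaller than that of $(\Gamma,\xi)$. This proves (a). In both cases $\Delta$ also contains $J$ up to annotations, which is all we need for (b) and (c).

For (b), suppose $\chi\notin\Gamma^-$. Then $\bar\chi\in\Gamma^-$ by (S1). So (J2) puts $[\breve a]\bar\chi=\bar\delta\in\Sigma$ into $\Delta^-$, and $\delta\notin\Delta^-$ by (S1).

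For (c), clauses (J3) and (J4), read through (S2), say that
$$\chi\not\preceq_\Gamma\xi\ \Rightarrow\ \delta\not\preceq_\Delta\psi\qquad\text{and}\qquad\xi\preceq_\Gamma\chi\ \Rightarrow\ \psi\preceq_\Delta\delta .$$
Their contrapositives give (c). ∎

### 4.3 The canonical model

A *state* is a pair $s=(\Gamma,g)$, where $\Gamma$ is a type and $g:\Sigma\to\mathbb N$ is monotone: $\psi\preceq_\Gamma\varphi$ implies $g(\psi)\le g(\varphi)$. Call the position $(\varphi,s)$ *marked* if $\varphi\in\Gamma^-$. The *height* of any position $(\varphi,s)$ is
$$h(\varphi,s)=w_\Gamma(\varphi)+g(\varphi).$$
For positions $P,Q$, let $P\trianglerighteq Q$ mean: if $P$ is marked, then $Q$ is marked and $h(Q)\le h(P)$.

Put $s\in V(p)$ iff $\bar p\in\Gamma^-$. Put $sR_at$ iff
$$(\langle a\rangle\psi,s)\trianglerighteq(\psi,t)\ \text{ for all }\langle a\rangle\psi\in\Sigma,\quad\text{and}\quad(\langle\breve a\rangle\chi,t)\trianglerighteq(\chi,s)\ \text{ for all }\langle\breve a\rangle\chi\in\Sigma .$$
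By the symmetry of this definition, $R_{\breve a}$ is the converse of $R_a$.

**Lemma 4 (existence).** *If $([a]\varphi,s)$ is marked, then there is a state $t$ with $sR_at$ and $([a]\varphi,s)\trianglerighteq(\varphi,t)$.*

*Proof.* Let $s=(\Gamma,g)$, and take $\Delta$ from Lemma 3 for $\beta=[a]\varphi$. We need $t=(\Delta,g')$ such that $(\delta,t)\trianglerighteq(\chi,s)$ for all backward pairs and $(\xi,s)\trianglerighteq(\psi,t)$ for all forward pairs. Define
$$g'(\theta)=\max\Bigl(\{0\}\cup\bigl\{\,h(\chi,s)-w_\Delta(\delta)\ :\ (\delta,\chi)\text{ is a backward pair and }\delta\preceq_\Delta\theta\,\bigr\}\Bigr).$$
By transitivity $g'$ is monotone, so $t$ is a state.

*Backward pairs.* Since $\delta\preceq_\Delta\delta$, we have $h(\delta,t)=w_\Delta(\delta)+g'(\delta)\ge h(\chi,s)$. Together with (b), this gives $(\delta,t)\trianglerighteq(\chi,s)$.

*Forward pairs.* Suppose $\xi\in\Gamma^-$. By (a), $(\psi,t)$ is marked. If $g'(\psi)=0$, then (a) also gives $h(\psi,t)=w_\Delta(\psi)\le h(\xi,s)$. Otherwise there is a backward pair $(\delta,\chi)$ with $\delta\preceq_\Delta\psi$ and
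$$h(\psi,t)=g(\chi)+w_\Gamma(\chi)+\bigl(w_\Delta(\psi)-w_\Delta(\delta)\bigr).$$
By (c) we have $\chi\preceq_\Gamma\xi$, so $g(\chi)\le g(\xi)$. It remains to show that
$$w_\Gamma(\chi)+\bigl(w_\Delta(\psi)-w_\Delta(\delta)\bigr)\le w_\Gamma(\xi).$$
If $\psi\preceq_\Delta\delta$, then by (W) the bracket is zero and $w_\Gamma(\chi)\le w_\Gamma(\xi)$. Otherwise $\delta\prec_\Delta\psi$, so $\chi\prec_\Gamma\xi$ by (c). Then $w_\Gamma(\chi)$ and $w_\Delta(\psi)$ are each at most $\frac12w_\Gamma(\xi)$, by (W) and (a). ∎

**Lemma 5 (truth).** *In the canonical model, $\forall$ has an optimal positional strategy that wins from every marked position.*

*Proof.* Let $\forall$ choose by (S3) at marked conjunctions, by Lemma 4 at marked boxes, and arbitrarily elsewhere. Consider a play that starts at a marked position and follows this strategy.

By (S3), (S4), Lemma 4 and the definition of $R_a$, every position of the play is marked. So $\forall$ is never stuck at a box, and any literal reached is false, by (S1) and the definition of $V$. Thus $\forall$ wins if the play is finite.

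The same facts, together with (W) and the monotonicity of $g$, show that the height can increase only at a μ-unfolding and strictly decreases at every ν-unfolding. An infinite play has infinitely many unfoldings. Since heights are natural numbers, infinitely many of them must be μ-unfoldings. So $\forall$ wins by Lemma 1.

Finally, if $(\varphi,s)$ is unmarked, then $(\bar\varphi,s)$ is marked and hence false, so $(\varphi,s)$ is not false. The strategy therefore wins from every false position. ∎

**Proof of part 2 of the Theorem.** Suppose $\Gamma$ has no regular proof. By Lemma 2 it is contained in a type $\Delta$. By Lemma 5, every formula of $\Gamma^-$ is false at the state $(\Delta,0)$ of the canonical model. So $\Gamma^-$ is not valid. ∎

**Remark.** The types alone cannot serve as states. Let $Y=\nu y\langle\breve a\rangle y$. The formula $\mu x([a]x\vee Y)$ is false at $0$ in $\mathbb N$ with $R_a$ the successor relation, but it is true everywhere in every finite model. In the canonical model, if $sR_at$ and $(Y,t)$ is marked, then
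$$h(Y,t)>h(\langle\breve a\rangle Y,t)\ge h(Y,s).$$
The bounded weights account for forward steps, while the correction $g$ absorbs this unbounded growth caused by backward steps.
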